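# When Do Candidates Who Maximize the Probability of Winning Have a Pure Equilibrium?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two candidates compete for $n$ independent probabilistic voters, or for $n$ states with bounded integer weights, and each maximizes the probability of winning. I show that a pure equilibrium exists, and is essentially unique, whenever $\kappa n\ge C(1+|m|)$. Here $\kappa$ measures the curvature of the vote probabilities, and $m$ is the expected margin when candidates maximize expected votes. The constant $C$ depends only on the largest weight and on a regularity parameter. The bound is optimal up to this constant. As an application, Lake's allocation of campaign resources in proportion to Banzhaf power, which is not an equilibrium in general, is the unique equilibrium in every large regular electoral college.

*JEL Codes*: C72, D72

*Keywords*: probabilistic voting, win motivation, equilibrium existence, Electoral College, Colonel Blotto

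## 1 Introduction

In a winner-take-all election, the natural objective of a candidate is the probability of winning. Most of the theory of probabilistic voting assumes instead that candidates maximize expected votes. The reason is technical. Expected votes are a sum, so they inherit concavity from individual voters and a pure equilibrium exists. The probability of a majority does not inherit concavity. Its first-order conditions are easy to write down, but their solution may fail to be an equilibrium. The relation between the two objectives has been debated since Aranson, Hinich and Ordeshook (1974). When does the game in which candidates simply want to win have a pure equilibrium?

This paper answers the question, up to a constant factor, for regular electorates of independent voters with bounded weights. Strategies may be policy platforms, transfers or campaign budgets. Voters may be heterogeneous, and the candidates need not be symmetric. The only shape restriction is a quantitative form of concavity with a parameter $\kappa>0$, which may be arbitrarily small.

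Proposition 1 shows that the first-order conditions are sufficient for global optimality once $\kappa n$ exceeds a constant multiple of one plus the absolute expected margin. Proposition 2 uses this to establish existence and uniqueness, under a hypothesis that involves only the familiar expected-vote game. It also bounds the distance between the equilibria of the two games. Proposition 3 shows that they coincide in large symmetric elections. Proposition 4 shows that the threshold is of the right order in both the size of the electorate and the margin.

A second set of results concerns the Electoral College. Lake (1979) proposed that candidates with equal budgets should spend in proportion to the states' Banzhaf indices. Kuang, Lu and Zhu (2026) showed by example that this allocation need not be an equilibrium. Proposition 5 proves that it is the unique equilibrium in large regular colleges. The result extends to unequal budgets and partisan biases, provided that the expected vote share lies in a fixed band around one half. Proposition 6 shows that size alone is not enough: an arithmetic condition on the weights is needed.

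**Literature:** The paper contributes first to the theory of probabilistic voting. For vote-maximizing candidates, existence is well understood (Hinich, 1977; Coughlin and Nitzan, 1981; Lindbeck and Weibull, 1987; Banks and Duggan, 2005). Lindbeck and Weibull also contrast this objective with the probability of winning. Patty (2002) proves that the objectives have the same best responses when voters behave identically, and refutes a general asymptotic equivalence when they do not. Duggan (2000) and Patty (2005) give conditions for the equivalence of local equilibria, and Patty (2007) shows that the objectives generically differ. Duggan (2006) surveys this work. The results below concern global equilibria with heterogeneous, weighted voters and asymmetric candidates.

The paper also contributes to the study of campaign spending (Brams and Davis, 1974; Lake, 1979; Snyder, 1989; Strömberg, 2008; Duffy and Matros, 2015). The closest work is Kuang, Lu and Zhu (2026). For equally weighted battles and a class of homogeneous contest technologies, they prove that the winning probability is log-concave, and obtain a unique pure equilibrium. Their theorem needs no restriction on size or margin, so mine does not contain it. As they show, however, log-concavity fails under weighted majority. To my knowledge, Proposition 5 is the first existence theorem for a general class of large weighted colleges. The allocation formula itself is known from Lake, from Duffy and Matros, and from Kuang, Lu and Zhu.

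The proofs use three existing tools. Exponential concavity is familiar from online optimization (Hazan, Agarwal and Kale, 2007). Exponential tilting combined with Fourier inversion is the classical method for local limit theorems (Petrov, 1975). Checking the second-order condition only at stationary points is a standard route to single-peakedness, used for electoral competition by Denter (2025). The main new step is a bound on the Hessian of the winning probability along its level sets, at the optimal scale (Lemma 1).

Section 2 sets up the model and Section 3 states the general results. Section 4 treats the Electoral College, and Section 5 concludes. The Appendix contains the proofs.

## 2 Model

Candidates $A$ and $B$ simultaneously choose $x\in X$ and $y\in Y$, where $X$ and $Y$ are convex subsets of Euclidean spaces. Voter $i\in\{1,\dots,n\}$ has an integer weight $w_i\in\{1,\dots,K\}$. She votes for $A$ with probability $p_i(x,y)$ and for $B$ otherwise, independently of the others.

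Let $T=\sum_i w_i$, and let $S$ be the total weight cast for $A$. Ties are broken by a fair coin. Given $p\in[0,1]^n$, candidate $A$'s winning probability and expected margin are

$$W(p)=\Pr(S>T/2)+\tfrac12\Pr(S=T/2),\qquad m(p)=\sum_i w_i\left(p_i-\tfrac12\right).$$

The function $W$ is affine in each coordinate. I write $W_i$ and $W_{ij}$ for its partial derivatives and call $W_i$ the *pivot probability* of $i$. Throughout, $\|\cdot\|$ is the Euclidean norm.

In the *election game*, $A$ maximizes $W(p(x,y))$ and $B$ minimizes it. For a vector $\omega$ of positive numbers, the *$\omega$-game* is the zero-sum game with payoff $\sum_i\omega_ip_i(x,y)$. The $w$-game is the usual expected-vote game.

**Assumption 1.** There is $\kappa\in(0,1]$ such that, for every $i$, the function $e^{\kappa p_i(x,y)}$ is concave in $x$ and $e^{-\kappa p_i(x,y)}$ is concave in $y$.

**Assumption 2.** Every $\omega$-game has a pure equilibrium.

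Both assumptions are maintained throughout. All pure equilibria of the $w$-game induce the same vote probabilities (Lemma 3). Denote this vector by $p^\circ$, and put $m^\circ=m(p^\circ)$.

For $\alpha>0$, a vector $p$ is *$\alpha$-regular* if

$$\sum_{i:\ d\nmid w_i}p_i(1-p_i)\ge\alpha n\qquad\text{for every integer }d\ge2 .$$

**Discussion of Assumptions:** For smooth probabilities, Assumption 1 says that $-p_i''\ge\kappa(p_i')^2$ along every line in $X$, and likewise for $1-p_i$ in $Y$. It holds whenever each candidate's vote probabilities are uniformly strongly concave in the own strategy and have bounded gradients.

In the redistribution model of Lindbeck and Weibull, $p_i=F_i(u_i(x_i)-u_i(y_i))$, where $F_i$ has density $f_i$. There it suffices that

$$\kappa f_i+|f_i'|/f_i\le -u_i''/(u_i')^2$$

at all relevant arguments. With a common budget set the platforms converge in the $w$-game, so $p_i^\circ=F_i(0)$.

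Assumption 1 makes each $p_i$ concave in $x$ and convex in $y$. Assumption 2 therefore follows from the minimax theorem if $X$ and $Y$ are compact and $p$ is continuous. I state it separately to cover lottery contests, which are discontinuous at zero spending.

With unit weights, regularity just says that $\sum_ip_i(1-p_i)\ge\alpha n$, so that a positive fraction of voters is in doubt. With general weights, it also requires that the uncertainty not be concentrated on weights with a common divisor.

## 3 Curvature, Margins and Equilibrium

To see what can go wrong, take unit weights and suppose that $A$ is ahead. She can raise some vote probabilities and lower others by the same total amount. This preserves her expected margin and reduces its variance, which helps a front-runner. For a change $\Delta$ in the probabilities, the gain is worth about $(m/n)\|\Delta\|^2$ expected votes. Even in a tied race, she can gain an amount of order $\|\Delta\|^2/n$ by changing the skewness.

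Concavity works against such deviations, at a cost of order $\kappa\|\Delta\|^2$ expected votes. This suggests comparing $\kappa$ with $(1+|m|)/n$. The first proposition shows that this comparison controls all deviations, however large.

**Proposition 1.** *For every $K$ and $\alpha$ there is a constant $C$ with the following property. Let $p$ be $\alpha$-regular, and suppose that $\kappa n\ge C(1+|m(p)|)$. Then all $W_i(p)$ are positive, and every $p'\in[0,1]^n\setminus\{p\}$ with*

$$\sum_iW_i(p)\left(e^{\kappa(p_i'-p_i)}-1\right)\le0 \tag{1}$$

*satisfies $W(p')<W(p)$.*

Under Assumption 1, the first-order condition of candidate $A$ implies (1) for every deviation. A regular stationary profile with a small enough margin is therefore an equilibrium. The main result shows that such a profile exists.

**Proposition 2.** *For every $K$ and $\alpha$ there is a constant $C$ with the following property. If $p^\circ$ is $\alpha$-regular and*

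$$\kappa n\ge C\,(1+|m^\circ|), \tag{2}$$

*then the election game has a pure equilibrium $(x^*,y^*)$. With $p^*=p(x^*,y^*)$:*

1. *The profile $(x^*,y^*)$ is an equilibrium of the $\omega$-game with $\omega_i=W_i(p^*)$.*
2. *Every equilibrium of the election game, pure or mixed, is concentrated on strategies with $p(x,y^*)=p^*$ and $p(x^*,y)=p^*$. In particular, the equilibrium is unique if $p(\cdot,y^*)$ and $p(x^*,\cdot)$ are injective.*
3. *The two objectives yield nearby vote probabilities:*

$$\frac{\|p^*-p^\circ\|}{\sqrt n}\le\frac{C(1+|m^\circ|)}{\kappa n}.$$

The constant does not depend on the strategy spaces or on their dimension. For fixed $\kappa$, condition (2) allows margins proportional to $n$, so it covers races in which the underdog's chance is exponentially small. If $m^\circ=o(n)$, part 3 shows that the two objectives give asymptotically the same vote probabilities. In the symmetric case the equivalence is exact.

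**Proposition 3.** *Suppose that all weights are one, $X=Y$, and $p_i(x,y)=1-p_i(y,x)$ for all $i$. There is an absolute constant $C$ such that, if $n\ge C/\kappa$, every pure equilibrium of the expected-vote game is an equilibrium of the election game.*

Neither term on the right of (2) can be improved by more than a constant factor.

**Proposition 4.** *Let $n\ge3$ be odd, let $m=0$ or $1\le m\le n/20$, and let $0<\kappa n\le(1+m)/5$. There is a game with unit weights that satisfies Assumptions 1 and 2, in which $p^\circ$ is $\frac15$-regular and $m^\circ=m$, but whose election game has no pure equilibrium.*

The example is a redistribution model with identical voters and logarithmic utility.

## 4 The Electoral College

Now interpret the voters as states. The candidates divide budgets $b_A,b_B>0$ among the states, and $A$ carries state $i$ with probability

$$p_i(x,y)=\frac{a_ix_i^{r_i}}{a_ix_i^{r_i}+y_i^{r_i}},\qquad a_i>0,\quad 0<r_i\le1 .$$

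Set $p_i=\frac12$ if $x_i=y_i=0$. Lake's model is the case $a_i=r_i=1$ and $b_A=b_B$. In general, as the proof below verifies,

$$p_i^\circ=\frac{a_ib_A^{r_i}}{a_ib_A^{r_i}+b_B^{r_i}} .$$

**Proposition 5.** *For every $K$ and $\alpha$ there is a constant $C$ such that, if $p^\circ$ is $\alpha$-regular and $n\ge C(1+|m^\circ|)$, the game has exactly one equilibrium. It is pure, and*

$$\frac{x_i^*}{b_A}=\frac{y_i^*}{b_B}=\frac{r_i\,p_i^\circ(1-p_i^\circ)\,W_i(p^\circ)}{\sum_jr_j\,p_j^\circ(1-p_j^\circ)\,W_j(p^\circ)} .$$

In Lake's model $p_i^\circ=\frac12$ and $m^\circ=0$, and these shares are the normalized Banzhaf indices. His solution is thus correct whenever $n\ge C$ and, for each $d\ge2$, at least $4\alpha n$ of the weights are not multiples of $d$. The divisibility requirement cannot be dropped.

**Proposition 6.** *In Lake's model, take seven states of weight 1, one state of weight 6, and $2j$ states of weight 7. For every $j\ge0$, the game has no pure equilibrium.*

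Here the eight light states matter only when the heavy ones split evenly. They then form a small election of their own, which no number of heavy states can smooth out.

## 5 Conclusion

In regular electorates with bounded weights, existence of a pure equilibrium between win-motivated candidates is governed by a comparison between total curvature and the expected margin. When curvature dominates, the first-order approach is valid and the equilibrium is essentially unique. When it does not, existence can fail even with identical voters.

Two limitations remain. I have not computed the constant $C$, so Proposition 5 does not decide any particular college, including that of the United States. The analysis also relies on independence, and therefore excludes national shocks of the kind studied by Strömberg (2008).

## A Mathematical Appendix

### A.1 Preliminaries

Below, $c$, $C$ and the constants in $O(\cdot)$ are positive, depend only on $K$ and $\alpha$, and may change from line to line. Write $M(p)=1+|m(p)|$. Taking the constant in Propositions 1 and 2 large makes $M/(\kappa n)$, and hence $M/n$ and $1/n$, as small as needed.

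In Lemmas 1 and 2 and in the proofs of Propositions 1 and 2, I assume that $T$ is odd. If it is even, represent the coin by an extra voter with weight one and constant probability $\frac12$. This changes neither $W$ nor $m$, and at worst halves $\alpha$.

Since $t(1-t)$ is 1-Lipschitz on $[0,1]$,

$$p\text{ is }\alpha\text{-regular and }\|p'-p\|\le\tfrac{\alpha}{2}\sqrt n\quad\Longrightarrow\quad p'\text{ is }\tfrac\alpha2\text{-regular}. \tag{3}$$

Let $\Lambda(\mu)=\log\mathbb E\,e^{\mu S}$. Under the tilted law with density $e^{\mu S-\Lambda(\mu)}$, votes remain independent. Their probabilities $\tilde p_i$ satisfy

$$\tilde p_i(1-\tilde p_i)\ge e^{-|\mu|K}p_i(1-p_i).$$

If $p$ is $\alpha$-regular and $|\mu|\le1/(4K)$, then $\tilde p$ is $\frac\alpha2$-regular and $\Lambda''(\mu)\ge\alpha n/2$. Hence the mean of $S$ can be shifted by any $\delta$ with $|\delta|\le\alpha n/(8K)$, using a tilt $|\mu|\le2|\delta|/(\alpha n)$.

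**Lemma 1.** *There are $c_1,C_1>0$, depending only on $K$ and $\alpha$, with the following property. If $p$ is $\alpha$-regular and $\lambda:=M(p)/n\le c_1$, then $D:=T^{-1}\sum_jW_j(p)$ is positive and*

*(a) $|W_i(p)/D-w_i|\le C_1\lambda$ for all $i$;*

*(b) $\left|\sum_{i\ne j}W_{ij}(p)v_iv_j\right|\le C_1\lambda D\|v\|^2$ whenever $\sum_iW_i(p)v_i=0$.*

*Proof.* Put $J=(T-1)/2$, $g_i(z)=1-p_i+p_iz^{w_i}$ and $e_i(z)=1+z+\dots+z^{w_i-1}$. Voter $i$ is pivotal when the others cast between $J+1-w_i$ and $J$ votes for $A$. Writing $[z^J]$ for the coefficient of $z^J$, we have, for $i\neq j$,

$$W_i=[z^J]\;e_i\prod_{k\ne i}g_k,\qquad W_{ij}=[z^J]\;(z-1)e_ie_j\prod_{k\ne i,j}g_k. \tag{4}$$

Choose $\mu$ so that the tilted mean of $S$ is $J$. Then $|\mu|\le C\lambda\le1/(4K)$. I extract the coefficients by integrating over $z=e^\zeta$, where $\zeta=\mu+\mathrm i\theta$ and $|\theta|\le\pi$. Define

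$$\chi_k(\theta)=\frac{g_k(e^\zeta)}{g_k(e^\mu)},\qquad \chi(\theta)=e^{-\mathrm iJ\theta}\prod_k\chi_k(\theta).$$

*Step 1: decay.* We have $|\chi_k|^2=1-4\tilde p_k(1-\tilde p_k)\sin^2(w_k\theta/2)$. I claim that

$$\sum_k\tilde p_k(1-\tilde p_k)\sin^2(w_k\theta/2)\ge cn\theta^2\qquad(|\theta|\le\pi). \tag{5}$$

For $|\theta|\le\pi/K$, this follows from $\sin^2(w_k\theta/2)\ge\theta^2/\pi^2$.

Otherwise, put $t=|\theta|/2\pi\in[1/(2K),1/2]$. Call $k$ *resonant* if $|w_kt-j_k|<1/(2K)$ for some integer $j_k$. Two resonant voters $k,l$ satisfy $|j_kw_l-j_lw_k|<1$, so all the fractions $j_k/w_k$ coincide. Their common value lies at distance less than $1/(2K)$ from $t$, so it is not an integer. Its denominator $d\ge2$ divides every resonant weight. If no voter is resonant, take $d=2$.

Thus all voters with $d\nmid w_k$ are nonresonant, and for them $\sin^2(w_k\theta/2)\ge1/K^2$. Regularity gives (5). Consequently, the product of the $|\chi_k|$, with up to two factors omitted, is at most $Ce^{-cn\theta^2}$.

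*Step 2: moments.* On the disc $|\zeta|\le1/(2K)$ we have $|g_i(e^\zeta)-1|\le e^{1/2}-1<1$. Hence $\log g_i(e^\zeta)$ and

$$\beta_i(\zeta):=e_i(e^\zeta)/g_i(e^\zeta)$$

are analytic and uniformly bounded there, and $\beta_i(0)=w_i$.

Let $I=[-1/(4K),1/(4K)]$. For $\theta\in I$, the point $\zeta$ lies in a smaller concentric disc, on which the first three derivatives are uniformly bounded. By the choice of $\mu$,

$$\log\chi(\theta)=-\tfrac12\Lambda''(\mu)\theta^2+O(n|\theta|^3).$$

On $I$, therefore,

$$e^{-Cn\theta^2}\le|\chi|\le Ce^{-cn\theta^2},\qquad |\operatorname{Im}\chi|\le Cn|\theta|^3|\chi|,\qquad \operatorname{Re}\chi\ge(1-Cn^2\theta^6)|\chi| .$$

Since $\chi(-\theta)=\overline{\chi(\theta)}$, the integral $Z=\int_I\chi\,d\theta$ is real. The bounds above give $Z\ge cn^{-1/2}$ for large $n$.

Write $\langle f\rangle=Z^{-1}\int_If\chi\,d\theta$. Odd moments involve only $\operatorname{Im}\chi$, so

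$$Z^{-1}\!\int_I|\theta|^k|\chi|\,d\theta\le Cn^{-k/2}\ \ (0\le k\le6),\qquad|\langle\theta\rangle|\le\frac Cn,\qquad|\langle\theta^3\rangle|\le\frac C{n^2}. \tag{6}$$

By Taylor's theorem, any $f$ that is analytic and bounded by $C$ on the disc satisfies

$$\langle f(\zeta)\rangle=f(\mu)+O(1/n)=f(0)+O(\lambda). \tag{7}$$

*Step 3: pivot probabilities.* Put $D_0=e^{\Lambda(\mu)-\mu J}Z/2\pi>0$. By Step 1, angles outside $I$ make an exponentially small relative contribution to (4). Thus

$$W_i=D_0\left(\langle\beta_i\rangle+O(e^{-cn})\right),\qquad W_{ij}=D_0\left(\langle(e^\zeta-1)\beta_i\beta_j\rangle+O(e^{-cn})\right). \tag{8}$$

By (7), $W_i=D_0(w_i+O(\lambda))$. Hence $D=D_0(1+O(\lambda))$, which proves (a).

*Step 4: the Hessian.* Normalize $\|v\|=1$, so that $\sum_i|v_i|\le\sqrt n$. Then

$$H(\theta):=\sum_iv_i\beta_i(\zeta)=H_0+H_1\theta+O(\sqrt n\,\theta^2),\qquad|H_1|\le C\sqrt n .$$

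By (6), $\langle H\rangle=H_0+O(n^{-1/2})$. By (8) and $\sum_iW_iv_i=0$, the quantity $\langle H\rangle$ is exponentially small. It follows that $H_0=O(n^{-1/2})$, and so

$$H=H_1\theta+R,\qquad|R|\le C\left(n^{-1/2}+\sqrt n\,\theta^2\right).$$

Using (6) again,

$$Z^{-1}\!\int_I|H|^2|\chi|\,d\theta=O(1),\qquad Z^{-1}\!\int_I\theta^2|H|^2|\chi|\,d\theta=O(1/n),$$

$$\langle\theta H^2\rangle=H_1^2\langle\theta^3\rangle+2H_1\langle\theta^2R\rangle+\langle\theta R^2\rangle=O(1/n).$$

Since $e^\zeta-1=(e^\mu-1)+\mathrm ie^\mu\theta+O(\theta^2)$, these estimates give $\langle(e^\zeta-1)H^2\rangle=O(\lambda)$. Also, (7) gives $\langle(e^\zeta-1)\beta_i^2\rangle=O(\lambda)$. Finally, by (8),

$$\frac1{D_0}\sum_{i\ne j}W_{ij}v_iv_j=\langle(e^\zeta-1)H^2\rangle-\sum_iv_i^2\langle(e^\zeta-1)\beta_i^2\rangle+O(ne^{-cn})=O(\lambda).$$

This proves (b). ∎

The next lemma places no regularity requirement on the deviation.

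**Lemma 2.** *Let $p$ be $\alpha$-regular, with $M:=M(p)\le cn$ for a sufficiently small $c$. If $p'\in[0,1]^n$ and $W(p')\ge W(p)$, then $m(p')\ge-CM$.*

*Proof.* Put $G=-m(p')$ and assume $G>0$. Let $\sigma$ and $\sigma'$ be the standard deviations of $S$ under $p$ and $p'$. Then $\sigma\ge\sqrt{\alpha n}$, and both are at most $K\sqrt n/2$.

I use the Berry–Esseen inequality for independent summands. It bounds the uniform distance between the distribution function of the standardized sum and the normal distribution function $\Phi$ by the sum of the third absolute central moments divided by $\sigma^3$. The constant may be taken to be one (Shevtsova, 2010). Here it gives

$$|W(p)-\Phi(m(p)/\sigma)|\le K/\sigma,$$

and likewise for $p'$ if $\sigma'>0$. In particular, $W(p)\ge\frac12-C_2M/\sqrt n$ with $C_2=K/\sqrt\alpha$.

*Case 1: $C_2M\le\sqrt n/4$.* Then $W(p')\ge\frac14$. If $G\ge2\sigma'$, Cantelli's inequality would give $W(p')\le\frac15$. Hence $G<2\sigma'$. Since $\Phi(-t)\le\frac12-t/5$ on $[0,2]$,

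$$\frac12-\frac{C_2M}{\sqrt n}\le W(p')\le\frac12-\frac{G/5-K}{\sigma'} .$$

Therefore $G\le5K+\frac52KC_2M\le CM$.

*Case 2: $\sqrt n<4C_2M$.* I claim that $W(p)\ge\frac34e^{-CM^2/n}$. If $m(p)\ge K\sqrt n$, this follows from Chebyshev's inequality.

Otherwise, choose $0<\mu\le CM/n$ so that the tilted mean is $T/2+K\sqrt n$. By Chebyshev's inequality, the event $T/2<S<T/2+2K\sqrt n$ has tilted probability at least $\frac34$. Undoing the tilt and using $\Lambda(\mu)\ge\mu\,\mathbb ES$ gives

$$W(p)\ge\tfrac34\exp\left(-\mu\left(2K\sqrt n-m(p)\right)\right)\ge\tfrac34e^{-CM^2/n}.$$

Hoeffding's inequality gives $W(p')\le e^{-2G^2/(K^2n)}$. Hence $G^2\le C(M^2+n)\le CM^2$. ∎

Since $e^t-1\ge t+t^2/3$ for $|t|\le1$, every $\omega$ with entries at least $\frac12$ and every $\Delta\in[-1,1]^n$ satisfy

$$\sum_i\omega_i\left(e^{\kappa\Delta_i}-1\right)\le0\quad\Longrightarrow\quad\omega\cdot\Delta\le-\frac\kappa6\|\Delta\|^2. \tag{9}$$

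**Lemma 3.** *Let $\omega$ and $\omega'$ have entries at least $\frac12$. Let $(x,y)$ and $(x',y')$ be equilibria of the $\omega$-game and the $\omega'$-game, with vote probabilities $p$ and $p'$.*

*(a) The premise of (9) holds for $\Delta=p(\hat x,y)-p$ and for $\Delta=p-p(x,\hat y)$, for all $\hat x\in X$ and $\hat y\in Y$.*

*(b) We have*

$$\|p-p'\|\le\frac{12}{\kappa}\|\omega-\omega'\|,\qquad|\omega\cdot(p'-p)|\le\frac3{2\kappa}\|\omega-\omega'\|^2 .$$

*Proof.* (a) Let $\Delta=p(\hat x,y)-p$. By Assumption 1,

$$p_i\big((1-s)x+s\hat x,\,y\big)-p_i\ge\kappa^{-1}\log\left(1+s(e^{\kappa\Delta_i}-1)\right).$$

The $\omega$-weighted sum of the left sides is nonpositive. Divide by $s$ and let $s\downarrow0$. The argument for $B$ is the same.

(b) Put $a=p(x,y')$ and $b=p(x',y)$. By (a) and (9),

$$\omega\cdot(b-p)\le-\tfrac\kappa6\|b-p\|^2,\qquad\omega\cdot(p-a)\le-\tfrac\kappa6\|a-p\|^2,$$

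$$\omega'\cdot(a-p')\le-\tfrac\kappa6\|a-p'\|^2,\qquad\omega'\cdot(p'-b)\le-\tfrac\kappa6\|b-p'\|^2 .$$

Let $Q$ be the sum of the four squared norms. Both $\|a-b\|$ and $\|p-p'\|$ are at most $\sqrt{2Q}$. Adding the four inequalities gives $\frac\kappa6Q\le\|\omega-\omega'\|\sqrt{2Q}$, which proves the first bound.

For the second bound, the first and fourth inequalities give

$$\omega\cdot(p'-p)\le\omega\cdot(p'-b)\le\|\omega-\omega'\|\,\|p'-b\|-\tfrac\kappa6\|p'-b\|^2\le\frac3{2\kappa}\|\omega-\omega'\|^2 .$$

The other two inequalities bound $\omega\cdot(p-p')$ in the same way. ∎

### A.2 Proof of Proposition 1

Write $M=M(p)$ and $\omega_i=W_i(p)/D$. By Lemma 1(a), $\omega_i\ge\frac12$ and $\|\omega-w\|^2\le C_1^2M^2/n$. In particular, all pivot probabilities are positive.

Suppose that $p'\ne p$ satisfies (1) but $W(p')\ge W(p)$. Join $p$ to $p'$ by the smooth path

$$p_i(s)=p_i+\kappa^{-1}\log\left(1+s\left(e^{\kappa(p_i'-p_i)}-1\right)\right),\qquad0\le s\le1 .$$

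Each coordinate is monotone and concave in $s$. The velocity $v=\dot p(s)$ never vanishes, and $\ddot p_i=-\kappa v_i^2$.

*The path stays regular and close.* Every $\Delta(s)=p(s)-p$ satisfies the premise of (9). Hence

$$w\cdot\Delta(s)\le\|\omega-w\|\,\|\Delta(s)\|-\frac\kappa6\|\Delta(s)\|^2\le\frac{3C_1^2M^2}{\kappa n}-\frac\kappa{12}\|\Delta(s)\|^2 .$$

When $M/(\kappa n)$ is small enough, this gives

$$m(p(s))\le2M-\frac\kappa{12}\|\Delta(s)\|^2. \tag{10}$$

Lemma 2 gives $m(p')\ge-CM$. Combining this with (10) at $s=1$,

$$\|\Delta(s)\|^2\le\|\Delta(1)\|^2\le CM/\kappa\le\alpha^2n/4 .$$

By (3), every $p(s)$ is $\frac\alpha2$-regular. Moreover, $m(p(s))$ is concave in $s$, so it is at least $-CM$ throughout. Together with (10), this shows that $M(p(s))\le CM$. Lemma 1, with $\alpha/2$ in place of $\alpha$, therefore applies along the whole path.

*Every stationary point is a strict local maximum.* Let $h(s)=W(p(s))$. If $h'(s)=0$, then $\sum_iW_iv_i=0$ at $p(s)$. Both parts of Lemma 1, evaluated at $p(s)$, give

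$$h''(s)=\sum_{i\ne j}W_{ij}v_iv_j-\kappa\sum_iW_iv_i^2\le D\|v\|^2\left(\frac{CM}n-\frac\kappa2\right)<0 .$$

By (1), $h'(0)\le0$. Thus $h(s)<h(0)$ for small $s>0$. Since $h(1)\ge h(0)$, the function $h$ has an interior minimum. There $h'=0$ and $h''\ge0$, a contradiction. ∎

### A.3 Proof of Proposition 2

Let $M=1+|m^\circ|$, and let $C_1$ be the constant of Lemma 1 for $\alpha/2$. Define

$$\rho=2C_1M/n\le\tfrac12,\qquad\Omega=\{\omega:|\omega_i-w_i|\le\rho\text{ for all }i\}.$$

By Assumption 2 and Lemma 3(b), each $\omega\in\Omega$ determines a unique vector $P(\omega)$ of equilibrium vote probabilities. The map $P$ is continuous, and $P(w)=p^\circ$. For a large enough constant in (2), Lemma 3(b) also gives

$$\|P(\omega)-p^\circ\|\le\frac{24C_1M}{\kappa\sqrt n}\le\frac\alpha2\sqrt n,\qquad|m(P(\omega))-m^\circ|\le\frac{6C_1^2M^2}{\kappa n}\le M. \tag{11}$$

So $P(\omega)$ is $\frac\alpha2$-regular and $M(P(\omega))\le2M$. By Lemma 1(a), the continuous map

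$$\omega\longmapsto\left(\frac{T\,W_i(P(\omega))}{\sum_jW_j(P(\omega))}\right)_{i=1}^n$$

sends $\Omega$ into itself. By Brouwer's theorem, it has a fixed point $\omega^*$.

Let $(x^*,y^*)$ be an equilibrium of the $\omega^*$-game, so that $p^*=P(\omega^*)$. Since $\omega^*$ is proportional to $(W_i(p^*))_i$, part 1 holds. Part 3 follows from (11).

By Lemma 3(a), every deviation of $A$ satisfies (1) at $p^*$. Proposition 1, applied with $\alpha/2$, shows that $W(p(x,y^*))<W(p^*)$ unless $p(x,y^*)=p^*$.

For $B$, note that $W(\mathbf 1-p)=1-W(p)$. Replacing $p^*$ by $\mathbf 1-p^*$ preserves pivot probabilities, regularity and $M$, so the same argument applies. Hence $(x^*,y^*)$ is an equilibrium of the election game.

Finally, equilibria of a constant-sum game are interchangeable. Any equilibrium strategy of $A$ is therefore a best reply to $y^*$, and must be concentrated on strategies with $p(x,y^*)=p^*$. The same reasoning applies to $B$, which proves part 2. ∎

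### A.4 Proof of Proposition 3

Let $(x,y)$ be an equilibrium of the expected-vote game. By symmetry and interchangeability, $(x,x)$ is also an equilibrium. Lemma 3(b) gives

$$p(x,y)=p(x,x)=(\tfrac12,\dots,\tfrac12).$$

This vector is $\frac14$-regular and has margin zero, and all its pivot probabilities are equal. By Lemma 3(a), every deviation of either candidate satisfies (1). Proposition 1 with $K=1$ and $\alpha=\frac14$ completes the proof. ∎

### A.5 Proof of Proposition 4

Write $n=2k+1$ and $q=\frac12+m/n\le0.55$. Define

$$X=Y=\Big\{x\in[-\tfrac15,\tfrac15]^n:\sum_ix_i=0\Big\},\qquad\psi(t)=\kappa^{-1}\log(1+\kappa t),$$

$$p_i(x,y)=q+\psi(x_i)-\psi(y_i).$$

Since $\psi(\frac15)-\psi(-\frac15)\le\log\frac32<0.41$, all probabilities lie in $(0,1)$. The functions in Assumption 1 are affine in the relevant strategy, and Assumption 2 holds by continuity and compactness. The expected-vote equilibrium is $x=y=0$. Thus $p_i^\circ=q$, which is $\frac15$-regular with margin $m$.

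At a pure equilibrium of the election game with probabilities $p$, the first-order conditions imply that both $x$ and $y$ maximize the strictly concave function $z\mapsto\sum_iW_i(p)\psi(z_i)$ on $X$. So $x=y$. Then all $p_i$ equal $q$ and all $W_i$ are equal, which forces $x=y=0$. It remains to find a profitable deviation from this profile.

*Case $m\ge1$.* Let $\pi_l$ be the probability that exactly $l$ of the voters $3,\dots,n$ vote for $A$. Then $\pi_k/\pi_{k-1}=q/(1-q)$, and

$$W_1=q\pi_{k-1}+(1-q)\pi_k,\qquad W_{12}=\pi_{k-1}-\pi_k .$$

Hence

$$-\frac{W_{12}}{W_1}=\frac{2q-1}{2q(1-q)}\ge\frac{4m}n>\kappa .$$

The deviation $x=(t,-t,0,\dots,0)$ changes $W$ by $t^2(-W_{12}-\kappa W_1)+o(t^2)$. This is positive for small $t\neq0$.

*Case $m=0$.* Now $W_{ij}=0$ at $p^\circ$. Let $\gamma$ be the probability that the voters $4,\dots,n$ split evenly. The binomial formula gives $W_1=\gamma(2k-1)/(2k)$ and a third derivative $W_{123}=-2\gamma/k$. Thus $W_{123}=-4W_1/(n-2)$.

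Take $x=(-\frac15,\frac1{10},\frac1{10},0,\dots,0)$ and put $\Delta_i=\psi(x_i)$. Elementary bounds on the logarithm give

$$-\tfrac15-\tfrac\kappa{40}\le\Delta_1\le-\tfrac15,\qquad\Delta_2=\Delta_3\ge\tfrac1{10}-\tfrac\kappa{200}\ge0.095 .$$

Because $W$ is affine in each coordinate, the gain is exactly

$$W_1\left(\Delta_1+\Delta_2+\Delta_3+\frac{4|\Delta_1|\Delta_2\Delta_3}{n-2}\right)\ge W_1\left(-0.035\,\kappa+\frac{0.0072}n\right).$$

This is positive, since $\kappa\le1/(5n)$. ∎

### A.6 Proof of Proposition 5

The function $t\mapsto e^{t/(1+t)}$ is increasing and concave on $[0,\infty)$. For $y_i>0$, the odds $a_ix_i^{r_i}/y_i^{r_i}$ are concave in $x_i$, so $e^{p_i}$ is concave in $x$. For $y_i=0$, the function $e^{p_i}$ is constant on $x_i>0$ and smaller at $x_i=0$, so it is again concave. The same reasoning applies to $B$. Assumption 1 therefore holds with $\kappa=1$.

Given $\omega$, let both candidates use budget shares proportional to $\omega_ir_ip_i^\circ(1-p_i^\circ)$, with $p^\circ$ as displayed in Section 4. The resulting probabilities are $p^\circ$. Since

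$$\frac{\partial p_i}{\partial x_i}=\frac{r_ip_i(1-p_i)}{x_i},\qquad\frac{\partial p_i}{\partial y_i}=-\frac{r_ip_i(1-p_i)}{y_i},$$

both first-order conditions hold. By concavity, this profile is an equilibrium of the $\omega$-game. This verifies Assumption 2 and the formula for $p^\circ$, and shows that $P(\omega)=p^\circ$ for every $\omega$.

In the proof of Proposition 2 we may thus take $(x^*,y^*)$ to be the profile in the statement. All its coordinates are positive, so $p(\cdot,y^*)$ and $p(x^*,\cdot)$ are injective. Uniqueness follows from part 2 of Proposition 2. ∎

### A.7 Proof of Proposition 6

The game is symmetric and constant-sum. If it has a pure equilibrium, it therefore has one of the form $(x,x)$, at which all $p_i=\frac12$.

The eight light states have total weight 13, and the difference between the candidates' totals in the heavy states is a multiple of 14. So the light states decide the election exactly when the heavy ones split evenly, an event of positive probability. Conditional on this event, each state of weight 1 is pivotal with probability $1/64$, and the state of weight 6 with probability $63/64$.

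Every $x_i$ must be positive. Otherwise, an arbitrarily small transfer to state $i$ would raise $p_i$ from $\frac12$ to 1, and $W_i>0$ for every state. The first-order conditions then make $x_i$ proportional to $W_i$. In suitable units, each state of weight 1 receives 1 and the state of weight 6 receives 63.

Let $A$ instead spend 3 on each state of weight 1 and 49 on the state of weight 6, leaving the heavy states unchanged. She carries these states with probabilities $\frac34$ and $\frac7{16}$, respectively. Conditional on an even split of the heavy states, she wins with probability

$$\frac7{16}\left(1-4^{-7}\right)+\frac9{16}\left(\frac34\right)^7>0.51 .$$

The deviation is profitable. ∎
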